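\documentclass[aps,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\abg}{a_{\rm bg}}
\newcommand{\cE}{{\cal E}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Association and Dissociation of Universal Dimers\\
at Every Subharmonic Order and Finite Modulation Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oscillating magnetic field near a Feshbach resonance converts atom pairs
into dimers, and dimers into atom pairs, by exchanging $n$ quanta with them.
The known closed expressions for the rates are perturbative in the
amplitude of the field. We derive one expression that holds for every $n$
and for finite amplitudes that leave the dimer bound throughout the cycle.
Away from the channel thresholds, we prove that its relative error in the
zero-range model is $O(\epsilon^2\ln(1+n)/n)$, where $\epsilon$ is the
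amplitude divided by the detuning from the resonance. It therefore becomes
exact both for weak modulation and for high subharmonics. It shows that
perturbation theory overestimates the rates by a factor exponential in $n$.
We also obtain the survival probability of a dimer and the dimer yield in a
dilute thermal gas, with errors bounded uniformly in time and temperature.
\end{abstract}

\maketitle

\section{Introduction}

Weakly bound molecules can be made from ultracold atoms by modulating the
magnetic field near a Feshbach resonance. Thompson, Hodby, and Wieman
introduced the method with $^{85}$Rb \cite{THW}. Weber et al.\ found
subharmonic resonances in a K--Rb mixture, as well as a shift of the
resonant frequency with the amplitude \cite{Weber}. Dyke, Pollack, and
Hulet saw a subharmonic resonance in $^7$Li, using an amplitude equal to
18\% of the detuning \cite{DPH}.

Hanna, K\"ohler, and Burnett \cite{HKB} and Brouard and Plata \cite{BP}
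computed association probabilities numerically. Langmack, Smith, and
Braaten obtained the harmonic rate analytically \cite{LSB}. Mohapatra and
Braaten added dissociation and the first subharmonic, using second-order
perturbation theory \cite{MB}. For a driven delta-function well, which is
equivalent to a sinusoidal inverse scattering length, Costin, Lebowitz, and
Rokhlenko had given the $n$-quantum decay rate at leading order in the
amplitude \cite{CLR}. At finite amplitude there are exact representations
by continued fractions and infinite recurrences \cite{CLR,CCL,SLP,DPE}.
We know of no closed expression for the rates in that regime with a
controlled error.

This paper provides one. In Section~\ref{sec:rates}, we reduce the problem
exactly to a three-term recurrence, keeping the full field dependence of
the scattering length. In Section~\ref{sec:diss}, we give our main result,
the dissociation rate in Eq.~\eqref{main}. In Section~\ref{sec:assoc}, we
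give the association rate and the yield at all times.
Section~\ref{sec:Li} illustrates the results with $^7$Li, and
Section~\ref{sec:sum} compares them with earlier work. The error bounds are
proved in the Appendices.

\section{Transition Rates}
\label{sec:rates}

In this section, we define the partial rates without expanding in the
amplitude. We consider fermions with two spin states, and we set $\hbar$
and the atom mass to 1.

\subsection{Boundary Condition}

In the zero-range model, the S-wave radial wave function of a pair obeys
\begin{equation}
i\partial_t u=-\partial_r^2u,\qquad u'(0,t)=-u(0,t)/a(B(t)),
\label{model}
\end{equation}
with $a(B)=\abg[1-\Delta/(B-B_0)]$. The field oscillates around $\bar B$
with amplitude $b$. We measure it by the wave number
$h=(B-B_0)/\abg\Delta$, so that
\begin{equation}
a=\abg-1/h,\qquad h(t)=\bar h+g\cos\theta,\qquad \theta=\omega t+\theta_0,
\end{equation}
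where $g=|b/\abg\Delta|$. We assume that the dimer exists throughout the
cycle:
\begin{equation}
h(t)<0,\qquad \abg h(t)<1.
\label{bound}
\end{equation}
Its instantaneous wave function is $\phi_t=\sqrt{2/a}\,e^{-r/a}$. Its energy
$\cE(h)$ is an increasing function with inverse $v(E)$:
\begin{equation}
\cE(h)=-\frac{h^2}{(1-\abg h)^2},\qquad
v(E)=-\frac{\kappa}{1-\abg\kappa},\qquad \kappa(E)=\sqrt{-E-i0}.
\end{equation}
We denote the average of $\cE(h(t))$ over a cycle by $E_0=-K^2$. Explicitly,
\begin{equation}
K^2=\frac1{\abg^2}\left(1-\frac2R+\frac{1-\abg\bar h}{R^3}\right),
\qquad R=\sqrt{(1-\abg\bar h)^2-\abg^2g^2}.
\label{K}
\end{equation}

\subsection{Range of Parameters}
\label{sec:range}

The dimensionless amplitude and the binding energy in units of the
frequency are
\begin{equation}
\epsilon=g/|\bar h|=|b/(\bar B-B_0)|,\qquad \nu=K^2/\omega.
\end{equation}
Dissociation requires at least $n=\lceil\nu\rceil$ quanta. We make three
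assumptions:
\begin{enumerate}
\item The pair $(\abg\bar h,\epsilon)$ lies in a fixed compact subset of the
region allowed by Eq.~\eqref{bound}. The subset may include $\epsilon=0$.
For $\abg=0$, it can be $0\le\epsilon\le\epsilon_0$ with any $\epsilon_0<1$.
\item The distance from $\nu$ to the nearest integer is at least a fixed
$\eta>0$.
\item The ratio $\epsilon/\nu$ is below a small constant.
\end{enumerate}
The last assumption holds for weak modulation at any order, and for any of
the allowed amplitudes at high order. All constants, including those
denoted by $c$ and $C$ and those implied by $O(\cdot)$, depend only on the
compact set and on $\eta$.

\subsection{Floquet Recurrence}

A decaying dimer is described by a solution with complex quasienergy
$E=E_R-i\Gamma/2$:
\begin{equation}
u=\sum_l c_l\,e^{-\kappa_l r-iEt-il\theta},\qquad
\kappa_l=\kappa(E+l\omega).
\label{floquet}
\end{equation}
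Each $\kappa_l$ is continued analytically from $E=E_0$, and $c_l$ must decay
as $l\to\pm\infty$. The channels $l<n$ are closed and the others are
outgoing. The boundary condition can be written $h(t)(u+\abg u')=u'$, which
is linear in the field. For $d_l=(1-\abg\kappa_l)c_l$, it becomes
\begin{equation}
D(E+l\omega)\,d_l=\tfrac12g\,(d_{l+1}+d_{l-1}),\qquad D(E)=v(E)-\bar h.
\label{rec}
\end{equation}
At a pole of $D$, this equation means $d_l=0$. In all cases
$c_l=(1-\abg\bar h)d_l-\frac12\abg g(d_{l+1}+d_{l-1})$.

The relation between $v$ and $\kappa$ is a M\"obius map. For small
$\delta>0$, Eq.~\eqref{bound} implies that it sends the disk
$|v-\bar h|\le g+\delta$ to a disk in the half-plane $\re\kappa>0$.
Hence $|D(E)|>g+\delta$ for all real $E$ outside one interval of negative
energies. Where this inequality holds, the map $x\mapsto g/(2D-gx)$ sends the
unit disk into the disk of radius $q=g/(g+2\delta)$, and its derivative is
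at most $q^2$ in modulus. The decaying solution above the interval is
therefore given by a convergent continued fraction:
\begin{equation}
\frac{d_l}{d_{l-1}}=\frac{g}{2Z_l},\qquad
Z_l=D(E+l\omega)-\frac{g^2}{4Z_{l+1}},\qquad
\left|\frac g{2Z_l}\right|\le q.
\label{cf}
\end{equation}
It is unique up to a factor, because $|D|>g$ forbids an interior maximum of
$|d_l|$. The same holds below the interval with the direction of $l$
reversed.

\subsection{Partial Rates}

Multiplying Eq.~\eqref{rec} by $d_l^*$, summing, and taking the imaginary
part gives $\sum_l|c_l|^2\im\kappa_l=0$. In a closed channel,
$\im\kappa_l=\Gamma/(4\re\kappa_l)$. We normalize the solution by
\begin{equation}
\sum_{l<n}|c_l|^2/(2\re\kappa_l)=1.
\label{norm}
\end{equation}
The decay rate is then exactly a sum of outgoing fluxes:
\begin{equation}
\Gamma=\sum_{j\ge n}\Gamma_j,\qquad
\Gamma_j=-2|c_j|^2\im\kappa_j=2|d_j|^2\im v(E+j\omega).
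\label{flux}
\end{equation}
The term $\Gamma_j$ is the rate for dissociation by $j$ quanta.

\section{Dissociation Rate}
\label{sec:diss}

In this section, we first calculate $\Gamma_j$ at leading order in the
amplitude. We then give the factor that extends it to finite amplitude.

\subsection{Leading Order}

Define $D_0(E)=v(E)-v(E_0)$ and $k_j=\sqrt{j\omega-K^2}$. As $g\to0$,
Eqs.~\eqref{cf} and \eqref{norm} reduce $d_j$ to
\begin{equation}
P_j=v'(E_0)^{-1/2}\prod_{l=1}^j\frac{g}{2D_0(E_0+l\omega)}.
\label{P}
\end{equation}
With $\gamma=g(1-\abg K)^2$, the resulting rate $2|P_j|^2\im v(k_j^2)$ is
\begin{equation}
\Gamma_j^{(0)}=\frac{4Kk_j}{j\omega}\left(\frac\gamma2\right)^{2j}
\prod_{l=1}^{j-1}\left|\frac1{K-\sqrt{K^2-l\omega-i0}}
+\frac{\abg}{1-\abg K}\right|^2 .
\label{LO}
\end{equation}
For $\abg=0$ and $K\to1/\bar a$, where $\bar a=a(\bar B)$, this is the
formula of Ref.~\cite{CLR}. For $j=1$, it gives the harmonic rate of
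Ref.~\cite{MB}. For $j=2$, the squares of the two terms inside the modulus
give the rates called $\Gamma_2^{(1,1)}$ and $\Gamma_2^{(2)}$ there. The
cross term is their interference.

\subsection{Finite Amplitude}

Let $w(E)=D\sqrt{1-g^2/D^2}$, with the principal square root, and let
$z(E)=(D+w)/2$. We define
\begin{equation}
S(E)=\int_{\cE(\bar h+g)}^{E}\!dE'\,\ln\left|\frac{2z(E')}g\right|,\qquad
S_0(E)=\int_{E_0}^{E}\!dE'\,\ln\left|\frac{2D_0(E')}g\right|,
\end{equation}
and two factors that tend to 1 as $g\to0$:
\begin{align}
F(E)&=\left|\frac{D_0(E)}{w(E)}\right|
\exp\left(-\frac2\omega\big[S(E)-S_0(E)\big]\right),
\label{F}\\
Q&=\exp\left[2\sqrt\omega\left(\frac1{w(0)}-\frac1{D_0(0)}\right)
\zeta\big(-\tfrac12,\nu-n+1\big)\right].
\label{Q}
\end{align}
Here $\zeta$ is the Hurwitz zeta function. The factor $F$ describes
tunneling in energy from the range swept by the dimer to the continuum. The
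factor $Q$ comes from the channels just below threshold.

Our main result is the following. {\it Under the assumptions of
Section~\ref{sec:range}, there is exactly one quasienergy with
$|E-E_0|<c\omega$. It satisfies
\begin{equation}
E=-K^2\big[1+O(\epsilon^2/\nu^2)\big].
\label{shift}
\end{equation}
The partial rates for $n\le j\le2n$ are
\begin{equation}
\boxed{\;\Gamma_j=\Gamma_j^{(0)}\,F(k_j^2)\,Q
\left[1+O\!\left(\frac{\epsilon^2\ln(2+\nu)}{\nu}\right)\right].\;}
\label{main}
\end{equation}
The rates with $j>2n$ add up to $O(\epsilon^2e^{-c\nu})\,\Gamma_n$.}
The proof is given in Appendices~\ref{app:A} and \ref{app:B}.

\subsection{Universal Limit}

For $\abg\to0$ at fixed $\abg\Delta$, we have $g=\epsilon/\bar a$ and
$K^2=(1+\epsilon^2/2)/\bar a^2$. The substitution
$\kappa=1/\bar a-g\cosh p$ gives
$S=\re[(E-E_0)p-\frac12w(3/\bar a+\kappa)]$, so that
\begin{equation}
F(k_j^2)=\left|\frac{K+ik_j}{w}\right|
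\left|\frac{2(K+ik_j)}{1/\bar a+ik_j+w}\right|^{2j}
\exp\frac{\re[(3/\bar a-ik_j)w]-3K^2-k_j^2}{\omega},
\label{Funiv}
\end{equation}
where $w=[(1/\bar a+ik_j)^2-g^2]^{1/2}$. In Eq.~\eqref{Q},
$w(0)=\sqrt{1-\epsilon^2}/\bar a$ and $D_0(0)=K$.

For the lowest open channel, Eq.~\eqref{Funiv} implies
\begin{equation}
\ln F(k_n^2)=-2\nu\epsilon^2+O(\epsilon^2+\nu\epsilon^4).
\end{equation}
Leading-order perturbation theory therefore requires $n\epsilon^2\ll1$, even
after the binding energy has been corrected. For $\epsilon=1/2$ and $\nu$
just below 10, $F$ is about $1/60$. At fixed $\epsilon$, the exponent of the
total rate is
\begin{equation}
\lim_{\nu\to\infty}\frac{\ln(\Gamma/K^2)}{2\nu}=
-\mathop{\rm arccosh}\frac1\epsilon+\frac{3\sqrt{1-\epsilon^2}}{2+\epsilon^2}.
\end{equation}

As an independent check, we expand Eqs.~\eqref{rec} and \eqref{norm}
directly to relative order $g^2$. For simplicity we identify $K^2$ with
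$-E_R$ and let $k_n\to0$ after expanding. Then
$\Gamma_n/\Gamma_n^{(0)}=1+C_n\epsilon^2+\ldots$, where
\begin{equation}
C_n=\frac12\re\left[\sum_{l=1}^n b_l(b_{l+1}-b_1-b_{-1})
-\frac{b_1^2}{2\sqrt{1-1/n}}-\frac{b_{-1}^2}{2\sqrt{1+1/n}}\right]
\end{equation}
and $b_l=1/(1-\sqrt{1-l/n})$. For $n=2,3,4$, this equals $-3.84$, $-5.66$,
$-7.58$. The coefficient of $\epsilon^2$ in $FQ$ is
$-2n+\frac34+\frac32\zeta(-\frac12)/\sqrt n$, which equals $-3.47$, $-5.43$,
$-7.41$. The difference is close to $0.7/n$ already at these low orders.

\section{Association Rate}
\label{sec:assoc}

In this section, we relate the rates $\Gamma_j$ to the time evolution. The
modulation acts between times 0 and $t$. The field is continuous, and it is
constant before and after.

\subsection{Decay of a Dimer}

Let $U$ be the evolution operator from 0 to $t$, and let $\psi=U\phi_0$. Let
$H_t$ be the instantaneous Hamiltonian and $\Pi_t$ the projection onto its
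scattering states. In Appendix~\ref{app:C}, we prove
\begin{align}
|\langle\phi_t|\psi\rangle|^2&=e^{-\Gamma t}+O(\epsilon/\nu),
\label{survive}\\
\langle\psi|e^{-\beta H_t}\Pi_t|\psi\rangle&=
(1-e^{-\Gamma t})\sum_{j\ge n}\frac{\Gamma_j}\Gamma e^{-\beta k_j^2}
+O(\epsilon/\nu).
\label{spectrum}
\end{align}
The errors are uniform in $t\ge0$, $\beta\ge0$, and $\theta_0$.

\subsection{Thermal Gas}

We take a Boltzmann gas with densities $n_1$ and $n_2$ that initially
contains no dimers. As in Ref.~\cite{MB}, we keep only two-body processes
and use the local density approximation. The density matrix for the
relative motion of a pair in a volume $V$ is
$2\sqrt2\lambda_T^3V^{-1}e^{-\beta H_0}\Pi_0$, where $\beta=1/k_BT$ and
$\lambda_T=\sqrt{2\pi\beta}$. The final number of dimers is therefore
\begin{equation}
N_{\rm D}=2\sqrt2\lambda_T^3\left(\int\!d^3r\,n_1n_2\right)
\langle\phi_t|Ue^{-\beta H_0}\Pi_0U^\dagger|\phi_t\rangle .
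\end{equation}
The Hamiltonians are real. The complex conjugate of $U^\dagger\phi_t$ is
thus the state reached from a dimer when the field is run backward. That
reversal only changes $\theta_0$, so Eq.~\eqref{spectrum} applies:
\begin{equation}
N_{\rm D}(t)=2\sqrt2\lambda_T^3\left(\int\!d^3r\,n_1n_2\right)
\left[(1-e^{-\Gamma t})\sum_{j\ge n}\frac{\Gamma_j}\Gamma e^{-\beta k_j^2}
+O(\epsilon/\nu)\right].
\label{yield}
\end{equation}
The error is additive, so this result is informative when the first term in
brackets is large compared to $\epsilon/\nu$. The initial slope of that term
gives the rate for association by $j$ quanta:
\begin{equation}
\Gamma_j^{\rm assoc}=2\sqrt2\lambda_T^3\left(\int\!d^3r\,n_1n_2\right)
e^{-\beta k_j^2}\,\Gamma_j ,
\label{assoc}
\end{equation}
with $\Gamma_j$ given by Eq.~\eqref{main}. For $j=1,2$ and weak modulation,
it reproduces the association rates for fermions in
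Ref.~\cite{MB}.\footnote{For identical bosons, both the number of pairs and
the number of states of a pair are halved. The product $n_1n_2$ is then
replaced by the square of the density, as chemical equilibrium requires.
The arXiv version of Ref.~\cite{MB} has an additional factor of $1/2$.}

\subsection{Saturation}

The yield stops growing after a time $1/\Gamma$, because the field breaks up
the dimers it has made. This is a two-body effect that needs no depletion of
the gas. For small $\epsilon$ we have $\Gamma_n/\Gamma=1-O(\epsilon^2)$, and
the bracket in Eq.~\eqref{yield} approaches $e^{-\beta k_n^2}$ up to
$O(\epsilon^2+\epsilon/\nu)$. At equal detuning $n\omega-K^2$, every
subharmonic then gives the same final yield as the harmonic resonance. The
order and the amplitude set the time needed to reach it.

\section{Application to $^7$Li Atoms}
\label{sec:Li}

The experiment of Ref.~\cite{DPH} had $B_0-\bar B=3.2$~G,
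$\abg/\bar a\approx-0.018$, and a binding frequency of 450~kHz. Its larger
amplitude $b=0.57$~G corresponds to $\epsilon=0.18$. By Eq.~\eqref{K}, the
modulation increases the mean binding energy by 1.7\%.

At $T=3\,\mu$K, the association rate peaks near $k_n^2=k_BT/2$. There
Eq.~\eqref{LO} gives saturation times of roughly 0.04~ms, 0.5~ms, and 5~ms
for $n=1$, 2, and 3. The factor $F$ lengthens the last two by about 10\% and
20\%. The modulation times in the experiment ranged from 0.025~ms to 0.5~ms.
Over most of that range the harmonic yield is saturated and the subharmonic
yield is not, so the ratio of the peak heights should be smaller than the
ratio of the rates. A quantitative comparison with the measured loss would
also require atom--dimer collisions, which we have not included.

\section{Comparisons and Summary}
\label{sec:sum}

The rates in Refs.~\cite{LSB,MB,CLR} are the leading terms of
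Eqs.~\eqref{main} and \eqref{assoc} as $\epsilon\to0$ at fixed order.
References~\cite{CLR,CCL} solve the driven delta-function well at all
amplitudes through continued fractions and series, and they derive
exponential decay for small amplitude. Equation~\eqref{cf} is their
continued fraction, adapted to the Feshbach form of $a(B)$. Complete
dissociation as $t\to\infty$ was proved in Ref.~\cite{CLR}, and for generic
periodic drives in three dimensions in Ref.~\cite{CDFM}.

Floquet recurrences have also been used to study scattering resonances
induced by modulation. Smith obtained their parameters at order $\epsilon^2$
\cite{Smith}. Sykes, Landa, and Petrov \cite{SLP} and Dauer, Pelster, and
Eggert \cite{DPE} treated a sinusoidal $a(t)$ numerically and in limiting
cases. The shift of the resonance through the curvature of the binding
energy goes back to Ref.~\cite{Weber}. Equation~\eqref{shift} bounds the
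corrections to that picture.

Exponentially small transitions into a continuum are familiar from the work
of Keldysh \cite{Keldysh} and, for a slowly varying short-range well, of
Devdariani and Solov'ev \cite{DS}. Our proof draws on the discrete WKB method
\cite{Braun} and on the idea of truncating a Gamow state \cite{Skibsted}.

The new results are the rate in Eq.~\eqref{main}, with its complete
prefactor and an error that vanishes as either $\epsilon\to0$ or
$n\to\infty$, and the decay and association laws in Eqs.~\eqref{survive} and
\eqref{yield} at finite amplitude. We have not computed the constants in the
error bounds. The bounds do not cover frequencies arbitrarily close to a
threshold, or amplitudes that carry the field to the Feshbach resonance.

\appendix

\section{Floquet State below Threshold}
\label{app:A}

In the Appendices we set $K=1$, so that $\omega=1/\nu$ and $g$ is comparable
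to $\epsilon$. We fix a small $\delta$ such that $\cE$ is analytic with
$\re\cE'\ge c$ on the filled ellipse with foci $\bar h\pm g$ and semimajor
axis $g+3\delta$. We also require $v$ to be analytic on a convex
neighborhood of the image of the ellipse.

Suppose first that $\omega$ is small. Let $J$ be the interval of sites $l$
with $|D(E_0+l\omega)|\le g+2\delta$. Let $I=[l_-,l_+]$ be a subinterval at
whose ends $\mp D-g$, respectively, lies between $\delta/2$ and $3\delta/2$.
The closed-channel part of the Floquet state is
$\Phi_t=\sum_{l<n}c_le^{-\kappa_lr-il\theta}$. We will prove that the
quasienergy exists and is unique, and that
\begin{subequations}
\label{goal}
\begin{align}
X_1&\equiv E-E_0=O(g^2\omega^2),\\
X_2&\equiv\frac{|d_{l_+}|^2}{P_{l_+}^2F(E_0+l_+\omega)}-1=O(g^2\omega),\\
X_3&\equiv|\Phi_t\rangle\langle\Phi_t|-|\phi_t\rangle\langle\phi_t|
=O(g\omega).
\end{align}
\end{subequations}
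We first obtain these bounds without the powers of $g$, and then restore
those powers. We write $O(\omega^\infty)$ for an error that can be made
smaller than any given power of $\omega$ by keeping enough terms of the
expansion below.

\subsection{Contour integrals}

Let $h(z)=\bar h+z+g^2/4z$, where $z$ is now a variable in the annulus
$|z|+g^2/4|z|\le g+3\delta$. This annulus is mapped onto the ellipse. We
abbreviate $\cE(h(z))$ by $\cE$. An {\it amplitude} is a function that is
analytic on the annulus, or on a slightly smaller one, and bounded uniformly
in $g$ and $\omega$. The operator $\partial=z\,d/dz$ maps amplitudes to
amplitudes, by Cauchy's estimate in $\ln z$. On amplitudes with zero mean
over a circle, it is inverted by integrating along the circle.

Let $G$ be the amplitude with zero mean and $\partial G=\cE-E_0$. It obeys
$G(g^2/4z)=-G(z)$, and it is imaginary on $|z|=g/2$. For an amplitude $A$,
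define
\begin{equation}
[A]_l=\oint\frac{dz}{2\pi iz}\left(\frac g{2z}\right)^lA(z)\,e^{G(z)/\omega}.
\end{equation}
These are the Fourier coefficients of $Ae^{G/\omega}$ on the circle
$z=\frac12ge^{-i\theta}$. They satisfy
\begin{equation}
\tfrac12g\big([A]_{l+1}+[A]_{l-1}\big)=[(h-\bar h)A]_l,\qquad
[(E_0+l\omega-\cE)A]_l=\omega[\partial A]_l,
\label{rules}
\end{equation}
where the second identity is an integration by parts.

For $l$ in $J$ or adjacent to it, we claim that
\begin{equation}
|[A]_l|\le\Lambda_l\sup|A|,\qquad
\Lambda_l=\exp\left(-\frac1\omega\left|\int_{E_0}^{E_0+l\omega}\!dE\,
\mathop{\rm arccosh}\max(1,|D|/g)\right|\right).
\label{envelope}
\end{equation}
If $|D|\le g$, we use the circle $|z|=g/2$. Otherwise we use the circle
through the saddle point $z_s$. With $E=E_0+l\omega$, this is $z(E)$ for
$D>g$ and $g^2/4z(E)$ for $D<-g$. At $z=z_se^{i\vartheta}$, we have
$\im h=|w|\sin\vartheta$ and $d\re G/d\vartheta=-\im\cE$. Since
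$\re\cE'\ge c$,
\begin{equation}
\re G(z_se^{i\vartheta})\le G(z_s)-c|w|(1-\cos\vartheta).
\label{gauss}
\end{equation}
The function $G(z_s)-(E-E_0)\ln|2z_s/g|$ vanishes at $|D|=g$, and its
derivative in $E$ is $-\ln|2z_s/g|$. This proves Eq.~\eqref{envelope}. Using
the circles for the two ends of $J$ shows that the coefficients outside $J$
have a sum of order $e^{-c/\omega}$.

For $D>g$, the same calculation gives $S=(E-E_0)\ln(2z/g)-G(z)$. At fixed $K$
and $\abg$, the bias $\bar h=v(E_0)+O(g^2)$ is analytic in $g^2$. Hence
$S-S_0$ is analytic in $g^2$ near 0. It vanishes at $g=0$, as an integration
by parts shows. Since $(S-S_0)'=\ln|z/D_0|=O(g^2)$, the bound $S-S_0=O(g^2)$
extends to the energies $k_j^2$ with $j\le2n$.

\subsection{Approximate solution}

Let $\tilde E=E_0+\omega\mu$ with $\mu$ bounded, and let $f$ be analytic. We
expand $f(\tilde E+l\omega)$ around $\cE$ by Taylor's formula with remainder
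and apply Eq.~\eqref{rules} repeatedly. Each integration by parts gains a
factor $\omega$ and removes at most two powers of $\tilde E+l\omega-\cE$.
Thus
\begin{equation}
f(\tilde E+l\omega)[A]_l=\Big[f(\cE)A+\omega\big(f'(\cE)(\partial+\mu)
+\tfrac12f''(\cE)\,\partial\cE\big)A+\ldots\Big]_l+O(\omega^\infty\Lambda_l),
\label{calculus}
\end{equation}
where all the coefficients are amplitudes.

We take $f=v$, $A=\sqrt{\cE'}\,(1+\omega A_1+\ldots)$, and
$\mu=\omega\mu_1+\ldots$, and we insert $\tilde d_l=[A]_l$ into
Eq.~\eqref{rec}. The terms of order 1 cancel because $v(\cE)=h$. Those of
order $\omega$ cancel because $v'(\cE)=1/\cE'$. At order $\omega^{i+1}$, the
equation sets $\partial A_i+\mu_i$ equal to a known amplitude. Its mean
fixes $\mu_i$, and integration gives $A_i$. We obtain a real
$\tilde E=E_0+O(\omega^2)$ and real $\tilde d_l$ that satisfy
Eq.~\eqref{rec} on $J$ up to $O(\omega^\infty\Lambda_l)$.

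Equation~\eqref{calculus} with $f=v'$ and Parseval's identity give
$\sum_Jv'(\tilde E+l\omega)\tilde d_l^{\,2}=1+O(\omega)$. We rescale $A$ so
that this sum, which is the one in Eq.~\eqref{norm}, is
$1+O(\omega^\infty)$. Next we take the $L^2$-valued function
$f=e^{-\kappa r}/(1-\abg\kappa)$ and sum the Fourier series. Since
$\cE'=2\kappa(1-\abg\kappa)^2$, the approximate Floquet state is
\begin{equation}
\tilde\Phi_t=e^{G/\omega}\big[\phi_t+O(\omega)\big],\qquad|e^{G/\omega}|=1.
\end{equation}

At $l=l_+$, $w$ is bounded below and $\partial^2G=\cE'w$ at the saddle
point. Laplace's method with Eq.~\eqref{gauss} gives the first of the
formulas
\begin{equation}
\tilde d_{l_+}=\sqrt{\frac\omega{2\pi w}}\,e^{-S/\omega}[1+O(\omega)],\qquad
P_{l_+}=\sqrt{\frac\omega{2\pi D_0}}\,e^{-S_0/\omega}[1+O(\omega)].
\label{saddle}
\end{equation}
The second follows from Stirling's formula for $l_+!$ and the trapezoid rule
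for the smooth function $\ln[D_0/(E-E_0)]$. The quantities $\tilde X_1$,
$\tilde X_2$, $\tilde X_3$ formed from the truncated expansions are
therefore $O(\omega^2)$, $O(\omega)$, $O(\omega)$.

These bounds also hold for complex $g$ in a small disk that does not depend
on $\omega$, with $l_+$ held fixed. Indeed, all the amplitudes are analytic
in $g^2$ for $|z|+|g^2/4z|<3\delta$. The exponent on the circle through the
saddle point changes by $O(g^2)$, together with its derivatives, so
Eq.~\eqref{gauss} persists for the real parts. Here and below, a complex
conjugate $f(g)^*$ is continued analytically as $f(g^*)^*$.

\subsection{Exact solution}

Let $M(E)$ be the tridiagonal matrix on $J$ with diagonal entries
$D(E+l\omega)$ and off-diagonal entries $-g/2$. There are at least
$c/\omega$ sites between each end of $I$ and the corresponding end of $J$.
Truncating the continued fractions at the ends of $J$ thus changes them by
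$O(e^{-c/\omega})$ at the ends of $I$. On $I$, the decaying solutions of
Eq.~\eqref{rec} therefore coincide with the null vectors of
$M(E)+\sigma(E)$, where $\sigma$ is diagonal, supported on $l_\pm$, analytic
for $|E-E_0|<c\omega$, and $O(e^{-c/\omega})$.

The eigenvalues $m_1<m_2<\ldots$ of the real symmetric matrix $M(\tilde E)$
are separated by at least $c\omega$. To see this, let $M'$ and $M''$ be the
matrices with the last and the first site deleted. Their difference $M''-M'$
is diagonal with entries at least $c\omega$. Cauchy's interlacing theorem
gives
\begin{equation}
m_{i+1}(M)\ge m_i(M'')\ge m_i(M')+c\omega\ge m_i(M)+c\omega .
\end{equation}
Also $M(\tilde E)\tilde d=O(\omega^\infty)$, and $\|\tilde d\|$ is of order
1. After reducing the radius of the disk in $E$, perturbation theory shows
that $M(E)+\sigma(E)$ has a single eigenvalue near zero, equal to
\begin{equation}
(E-\tilde E)/\|\tilde d\|^2+O(|E-\tilde E|^2/\omega)+O(\omega^\infty).
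\end{equation}
By Rouch\'e's theorem, it has exactly one zero in the disk, at
$E=\tilde E+O(\omega^\infty)$. The null vector is
$\tilde d+O(\omega^\infty)$ in norm. Outside $I$, the exact solution decays
geometrically from values $O(\omega^\infty)$. Imposing Eq.~\eqref{norm}
therefore rescales it by $1+O(\omega^\infty)$, and
$\Phi_t=\tilde\Phi_t+O(\omega^\infty)$.

\subsection{Exponentially small tail}

A bound in norm does not control the small component $d_{l_+}$. For that we
use a maximum principle, assuming $g\ge\omega^{20}$. Let $y_l$ be the null
vector, extended by zero, minus $\tilde d_l$. On $J$,
\begin{equation}
[D(E+l\omega)+\sigma_l]\,y_l-\tfrac12g(y_{l+1}+y_{l-1})
=O(\omega^\infty\Lambda_l).
\label{erroreq}
\end{equation}
Let $l_0$ be the first site of $J$ with $D(E_0+l\omega)\ge g$. For
$l\ge l_0$, define
\begin{equation}
g\cosh p_l=D(E_0+l\omega),\qquad
f_l=\exp\Big(-\sum_{i=l_0}^{l-1}p_i\Big),\qquad \hat f_l=f_l+f_{l_+}.
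\end{equation}
Since $p_l\ge0$ increases, we have $\Lambda_l\le f_l\le C\Lambda_l/g$. For
the same reason, the sites $l>l_0$ satisfy
\begin{equation}
\tfrac12g(\hat f_{l+1}+\hat f_{l-1})\le g\cosh p_{l-1}\,\hat f_l
\le\big(|D(E+l\omega)+\sigma_l|-c\omega\big)\hat f_l .
\end{equation}
At an interior maximum of $|y_l|/\hat f_l$, Eq.~\eqref{erroreq} then gives
$|y_l|/\hat f_l=O(\omega^\infty)$. The same bound holds at $l_0$, by the
estimate in norm. At the first site beyond $J$, the ratio is
$O(f_l/f_{l_+})=O(e^{-c/\omega})$. Hence
$y_{l_+}=O(\omega^\infty\Lambda_{l_+})$. By Eq.~\eqref{saddle},
$d_{l_+}=\tilde d_{l_+}[1+O(\omega^\infty)]$.

We have shown that $X_i=\tilde X_i+O(\omega^\infty)$ for $g\ge\omega^{20}$.
This proves Eqs.~\eqref{goal} when $g$ is bounded away from zero.

\subsection{Weak modulation}

Now let $g$ be complex with $|g|\le c\omega^2$, and let $\omega\le1/\eta$ be
arbitrary. For $|E-E_0|<c\omega$ and $l\ne0$, $|D(E+l\omega)|$ is at least of
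order $\omega$. Both continued fractions converge all the way to $l=0$, with
ratios $O(g/\omega)$. The equation at $l=0$ reads $D(E)=O(g^2/\omega)$. It
has a unique root $E=E_0+O(g^2/\omega)$, which is analytic in $g^2$. For
$1\le l\le2n$, we then have
\begin{equation}
Z_l=D_0(E_0+l\omega)[1+O(g^2/\omega^2)],\qquad
d_l=P_l[1+O(g^2/\omega^3)].
\end{equation}
Since $F$ and $Q$ are $1+O(g^2/\omega)$, this proves Eqs.~\eqref{shift} and
\eqref{main} and the bound on $X_3$ when $\nu$ is bounded.

For small $\omega$, it shows that each $X_i$ is analytic and bounded for
$|g|\le c\omega^2$ and vanishes at $g=0$. Moreover $X_1$, $X_2$,
$\tilde X_1$, and $\tilde X_2$ are even in $g$. Write the desired bounds as
$X=O(g^p\omega^s)$, with $(p,s)=(2,2)$, $(2,1)$, $(1,1)$. Cauchy's estimate
gives
\begin{equation}
X=xg^p+O(g^{2p}/\omega^{4p}),\qquad x=O(\omega^{-2p}).
\label{taylor}
\end{equation}
Comparing $X$ with $\tilde X=\tilde X(0)+O(g^p\omega^s)$ at $g=\omega^{20}$
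gives $\tilde X(0)=O(\omega^{18p})$. The desired bound follows for
$g\ge\omega^6$. Using it in Eq.~\eqref{taylor} at $g=\omega^6$ gives
$x=O(\omega^s)$. Equation~\eqref{taylor} then gives the bound for
$g\le\omega^6$. This completes the proof of Eqs.~\eqref{goal}.

\section{Continued Fraction through the Threshold}
\label{app:B}

We now take $\omega$ small and carry the solution from $l_+$ to an open
channel $j\le2n$. In this Appendix, $z_l$ and $w_l$ are evaluated at
$E_0+l\omega$. Define $s_l=\omega/|E_0+l\omega|^{1/2}$. The assumption on
$\nu$ implies
\begin{equation}
s_l^2\le C\omega,\quad s_{l+i}\le C\sqrt{1+i}\,s_l,\quad
\sum_{l=l_+}^{2n}s_l=O(1),\quad
\sum_{l=l_+}^{2n}s_l^2=O(\omega\ln\nu).
\end{equation}
The functions $D$ and $z$ are Lipschitz in $\kappa$ in this range, so they
change by $O(s_l)$ from one site to the next.

Replacing $E$ by $E_0$ changes $D(E+l\omega)$ by $O(g^2\omega s_l)$. The
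continued fraction is a contraction, so $Z_l$ changes by the same order. The
product of the $Z_l$ then changes by a factor $1+O(g^2\omega)$, and so does
$\im v(E+j\omega)$. We may therefore set $E=E_0$.

Since $D=z+g^2/4z$, Eq.~\eqref{cf} gives
\begin{equation}
Z_l-z_l=\frac{g^2}{4z_lZ_{l+1}}(Z_{l+1}-z_l).
\end{equation}
The prefactor is at most $q^2$ in modulus. Define
\begin{equation}
x_l=\frac{z_{l+1}}{z_l}-1,\qquad y_l=\frac{Z_l}{z_l}-1,\qquad
\rho_l=\frac{g^2}{4z_l^2},\qquad\tau_l=\frac{\rho_l}{1-\rho_l}.
\end{equation}
Iteration shows that $y_l=O(g^2s_l)$, and hence
\begin{equation}
y_l=\rho_l(x_l+y_{l+1})+O(g^2s_l^2).
\label{yrec}
\end{equation}
Equivalently, $y_l=\tau_lx_l+\tau_l(y_{l+1}-y_l)+O(g^2s_l^2)$. Because
$d\ln(1-\rho)=2\tau\,d\ln z$, the right side is a difference:
\begin{equation}
\ln(1+y_l)=Y_{l+1}-Y_l+O(g^2s_l^2),\qquad
Y_l=\tfrac12\ln(1-\rho_l)+\tau_ly_l .
\label{telescope}
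\end{equation}

Note that $1-\rho_l=w_l/z_l$. We claim that
$\re Y_{l+1}=\frac12\ln|w_l/z_l|+O(g^2\omega)$ at both $l=l_+$ and $l=j$. At
$l_+$, this holds because $s_l=O(\omega)$. In an open channel,
$\kappa=-ik$. The real part of a real-analytic function of $\kappa$ is even
in $k$, and therefore smooth in the energy. Consequently
$\re x_l=O(\omega)$, and $\ln|1-\rho_l|$ changes by $O(g^2\omega)$ per step.
In addition, $\im\rho_l$ and $\im\tau_l$ are $O(g^2k_l)$, and
$k_ls_l=\omega$. Iterating the real part of Eq.~\eqref{yrec} gives
$\re y_l=O(g^2\omega)$. Thus $\re(\tau_ly_l)=O(g^2\omega)$, which proves the
claim.

Let $L(E)=\ln|z/D_0|=(S-S_0)'$. Summing Eq.~\eqref{telescope} gives
\begin{equation}
\Big[\ln|d_l/P_l|\Big]_{l_+}^{j}=-\sum_{l=l_++1}^jL(E_0+l\omega)
-\tfrac12\Big[\ln|w_l/z_l|\Big]_{l_+}^j+O(g^2\omega\ln\nu).
\label{sumL}
\end{equation}
The function $L$ is the real part of a real-analytic function of $\kappa$
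that is $O(g^2)$. Its term linear in $\kappa$ is $L_1\re\kappa$, with
$L_1=1/D_0(0)-1/w(0)$. The remainder is continuously differentiable in $E$,
and its second derivative has an absolute integral $O(g^2)$. The trapezoid
rule sums the remainder with error $O(g^2\omega)$. For the linear term we
use
\begin{equation}
\sum_{i=0}^N(i+x)^{1/2}=\tfrac23(N+x)^{3/2}+\tfrac12(N+x)^{1/2}
+\zeta(-\tfrac12,x)+O(N^{-1/2}),
\end{equation}
with $x=\nu-n+1$ and $N$ of order $\nu$. The result is
\begin{equation}
\sum_{l=l_++1}^jL=\Big[\frac{S-S_0}\omega+\frac L2\Big]_{l_+}^j
+L_1\sqrt\omega\,\zeta(-\tfrac12,\nu-n+1)+O(g^2\omega).
\end{equation}
Inserting this into Eq.~\eqref{sumL} and using the bound on $X_2$, we find
\begin{equation}
|d_j|^2=|P_j|^2F(k_j^2)\,Q\,[1+O(g^2\omega\ln\nu)].
\end{equation}
With Eq.~\eqref{flux}, this is Eq.~\eqref{main}. Finally,
$|d_j|\le q^{j-n}|d_n|$ implies $\Gamma_j\le C\sqrt j\,q^{2(j-n)}\Gamma_n$
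for all $j\ge n$. This gives the bound on the channels $j>2n$, also when
$\nu$ is bounded.

\section{Time Evolution}
\label{app:C}

We call a quantity {\it moderate} if it is bounded by $C(j/\omega)^C$,
independently of $t$ and $\Gamma$. For large $\nu$, Eq.~\eqref{cf} gives
$|c_j|\le Cq^{\,j-l_+}$, with $n-l_+\ge c/\omega$. For bounded $\nu$, it gives
$|c_j|\le(Cg)^j$. In either case, a sum of $|c_j|$ over $j\ge n$ with
moderate weights is $O(g\omega)$.

Let $\chi(\xi)$ be a smooth even cutoff that equals 1 for
$|\xi|\le\eta\omega/4$ and vanishes for $|\xi|\ge\eta\omega/2$. Set
$E_j=E+j\omega$ and $p=\sqrt{E_R+j\omega+\xi}$. Define
\begin{align}
\psi_j(r,t)&=\int\frac{d\xi}{2\pi}\,\chi\,e^{ipr-ip^2t},\\
W_j(r,t)&=\int_{-\infty}^t\!dt'\,e^{-iE_j(t-t')}\psi_j(r,t')
=i\int\frac{d\xi}{2\pi}\,\frac{\chi\,e^{ipr-ip^2t}}{\xi+i\Gamma/2}.
\label{W}
\end{align}
The function $W_j$ is a normalizable solution of the free equation. We need
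two estimates.

(a) For $r,\tau\ge0$, the phase $pr+p^2\tau$ has no stationary point in
$\xi$ unless $r=\tau=0$. After integrations by parts, any smooth packet
$\int d\xi\,\chi f(p)e^{\pm i(pr+p^2\tau)}$ has a norm on $r>0$ that is at most
a moderate multiple of $(1+\tau)^{-2}$. In particular, $W_j(\cdot,0)$ has
moderate norm.

(b) For $t\ge0$, the differences $W_j(0,t)-e^{-iE_jt}$ and
$W_j'(0,t)+\kappa_jW_j(0,t)$, and their time derivatives, are at most
moderate multiples of $(1+t)^{-2}$. Up to constant factors and phases, they
are the Fourier transforms of $(1-\chi)/(\xi+i\Gamma/2)$ and
$\chi/(p+\sqrt{E_j})$. These are smooth uniformly in $\Gamma$, which gives
the bound for $t\ge1$. For $t\le1$, it follows from $|W_j(0,0)|\le\frac12$
and the first form in Eq.~\eqref{W}.

Let $\Psi$ be the function obtained from Eq.~\eqref{floquet} by replacing
$e^{-\kappa_jr-iE_jt}$ with $W_j$ in each open channel. It solves the free
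equation. By (b), it violates the boundary condition by an amount
$f(t)=\Psi'(0,t)+\Psi(0,t)/a$ with $|f|+|\dot f|\le Cg\omega(1+t)^{-2}$. The
function $\Psi-f\,re^{-r}$ obeys the boundary condition exactly. It solves
Eq.~\eqref{model} up to a source whose norm has a time integral
$O(g\omega)$. The evolution is unitary (see Ref.~\cite{CDFM}), so Duhamel's
formula gives
\begin{equation}
U\Psi(0)=\Psi(t)+O(g\omega)\qquad\mbox{for all }t\ge0.
\end{equation}
By (a) and the bound on $X_3$, $\Psi(0)=\phi_0+O(g\omega)$ up to a phase.
Likewise, the closed part of $\Psi(t)$ is $e^{-\Gamma t/2}\phi_t+O(g\omega)$
up to a phase.

In the open part, we make two changes. We restrict the time integral in
Eq.~\eqref{W} to $0<t'<t$. We also replace $e^{ipr}$ by the scattering state
of $H_t$, which is $e^{ipr}+e^{-ipr}(ipa+1)/(ipa-1)$. By (a), each change
alters $W_j$ by a moderate amount, and hence $\Psi$ by $O(g\omega)$. The open
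part is now orthogonal to $\phi_t$, which proves Eq.~\eqref{survive}.

Different channels occupy disjoint ranges of energy. The energy distribution
in channel $j$ is
\begin{equation}
2p\,\chi^2|c_j|^2\,
\frac{|e^{-i\xi t}-e^{-\Gamma t/2}|^2}{\xi^2+\Gamma^2/4}\,\frac{d\xi}{2\pi}.
\end{equation}
We multiply it by $e^{-\beta p^2}$ and replace $p\chi^2e^{-\beta p^2}$ by its
value at $\xi=0$. That function has a moderate derivative uniformly in
$\beta$, since $\beta e^{-\beta p^2}\le1/p^2$. The error is a moderate
multiple of $|c_j|^2\ln(2+1/\Gamma)$. These errors sum to $O(g\omega)$,
because $\Gamma\ge c\sqrt\omega\,|c_j|^2$. By Parseval's identity, the
remaining integral is $(1-e^{-\Gamma t})/\Gamma$. Finally, Eq.~\eqref{shift}
allows us to replace $2p|c_j|^2$ by $\Gamma_j$ and $e^{-\beta p^2}$ by
$e^{-\beta k_j^2}$, with total error $O(g^2\omega)$. This proves
Eq.~\eqref{spectrum}.

\end{document}
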